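\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bk}{\Bbbk}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\gt}{\overline{t}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\hvol}{\widehat{\mathrm{vol}}}
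\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Lower semicontinuity of normalized volumes]
{A short proof of the lower semicontinuity of normalized volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Blum and Liu that the normalized volume is Zariski lower semicontinuous in families of klt singularities. The proof rests on one inequality, which bounds the colength of a valuation ideal in terms of the volume and the log discrepancy of the valuation. We obtain it by differentiating modulo a large prime. Multiplier ideals, Izumi-type estimates and boundedness of complements are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $x\in(X,D)$ be a klt singularity of dimension $n$. A real valuation $v$ centered at $x$ has a log discrepancy $A_{X,D}(v)$ \cite{JM12,BdFFU15} and a volume $\vol(v)$ \cite{ELS03}. Following Li \cite{Li18}, one defines the \emph{normalized volume} of the singularity by
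\[
\hvol(x,X,D):=\inf_v\, A_{X,D}(v)^n\cdot\vol(v),
\]
where $v$ runs over those valuations for which $A_{X,D}(v)$ is finite. This is the basic numerical invariant of the local theory of K-stability (see the survey \cite{Zhu23}). The purpose of this article is to give a simpler proof of the following theorem of Blum and Liu.

\begin{thm}[{\cite[Theorem 1]{BL21}}]\label{thm:main}
Let $T$ be a normal complex variety, and let $\pi\colon(\cX,\cD)\to T$, with section $\sigma$, be a $\bQ$-Gorenstein flat family of klt singularities. Then $t\mapsto\hvol(\sigma(t),\cX_t,\cD_t)$ is a Zariski lower semicontinuous function on $T(\bC)$.
\end{thm}

We also recover their more general statement, which concerns geometric fibers over any field of characteristic $0$ (see Theorem \ref{thm:general}).

We know of two earlier routes to Theorem \ref{thm:main}. The proof in \cite{BL21}, which is also the one outlined in \cite{Zhu23}, approximates $\hvol$ uniformly by normalized colengths of ideals. It requires three groups of estimates. The first is an asymptotic Lech inequality, proved by uniform lattice point counts in Newton--Okounkov bodies. The second is a uniform approximation of volumes, based on the subadditivity of multiplier ideals as in \cite{ELS03,Blu18}, on Teissier's Minkowski inequality, and on the constructibility of Hilbert--Samuel functions. The third extends Li's Izumi and properness estimates to families. The other route is to combine Liu's semicontinuity at very general points \cite{Liu17} with Xu's constructibility theorem \cite[Theorem 1.3]{Xu20}. The latter depends on the minimal model program and on Birkar's boundedness of complements.
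\medskip

Our strategy is to replace all of these estimates by the single inequality
\begin{equation}\label{eq:intro}
n!\cdot\ell\bigl(R/\fa_\lambda(v)\bigr)\le\vol(v)\cdot\bigl(\lambda+C\cdot A(v)\bigr)^n\qquad(\lambda>0).
\end{equation}
Here $R$ is the local ring of any singularity in the family, $v$ is any divisorial valuation centered there, $A(v)$ is its log discrepancy, $\fa_\lambda(v)=\{f\in R\mid v(f)\ge\lambda\}$, and $C$ depends only on the family. To prove \eqref{eq:intro}, we take $f_1,\dots,f_N\in R$ that are linearly independent modulo $\fa_\lambda(v)$, and suitable functions $z_1,\dots,z_n$. For a large prime $p$, the $Np^n$ products $f_i^pz_1^{\alpha_1}\cdots z_n^{\alpha_n}$ with $0\le\alpha_j<p$ turn out to be linearly independent modulo $\fa_{p(\lambda+CA(v))}(v)$. This can be checked in characteristic $p$, where derivations treat the $f_i^p$ as constants. Letting $p\to\infty$ gives \eqref{eq:intro}. The inequality turns a bound on the volume into bounds on all the colengths at once, and these pass to limits in Hilbert schemes. Theorem \ref{thm:main} follows.

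Apart from resolution of singularities and Hilbert schemes, we use two standard theorems. One is klt inversion of adjunction. The other is the formula ``volume $=$ multiplicity'' for a single graded sequence of ideals in a single local ring. Both are also used in the earlier proofs.

To our knowledge \eqref{eq:intro} is new, but several of the surrounding ideas are not. The description of $\hvol$ by ideals is due to Liu \cite{Liu18}. The use of colengths and relative Hilbert schemes comes from \cite{Liu17,BL21}, and taking limits in spaces of truncated graded sequences is an idea of Blum \cite[Section 5]{Blu18}. Comparing $R^{\oplus p^n}$ with the Frobenius pushforward of $R$ is the standard source of uniform estimates in Hilbert--Kunz theory \cite{Tuc12,PT18}. Ajit and Apsley \cite[Section 2]{AA26} bound colengths of Frobenius splitting ideals from below by applying a derivative of top order to a linear relation, which is the device of our Lemma \ref{lem:frob}; see also \cite{LP26}. Trung and Truong \cite[Theorem 2.1]{TT26} use Frobenius to approximate uniformly a characteristic $p$ analogue of $\hvol$.
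\medskip

Section \ref{sec:prelim} fixes notation and recalls, with proofs, two known lemmas. Section \ref{sec:colength} establishes \eqref{eq:intro}, and Section \ref{sec:proof} deduces Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
Varieties are integral and separated, and we follow \cite{KM98} for singularities of pairs. In this subsection and the next, $x\in(X,D)$ is a klt singularity of dimension $n\ge1$ over an algebraically closed field $\bK$ of characteristic $0$, and $(R,\fm)$ is the local ring of $X$ at the closed point $x$.

We write $\Val_{x,X}$ for the set of real valuations of $\bK(X)/\bK$ centered at $x$, and we abbreviate $A_{X,D}$ to $A$. A valuation is \emph{divisorial} if it is a positive multiple of $\ord_E$ for a prime divisor $E$ over $X$. Suppose that $\omega$ generates $\cO_X(r(K_X+D))$ at $x$, and view it as a rational $r$-canonical form. If the center of $E$ contains $x$, then by definition
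\begin{equation}\label{eq:A}
A(\ord_E)=1+\tfrac1r\ord_E(\omega).
\end{equation}

The \emph{log canonical threshold} of an ideal $\fb\subset R$ is
\[
\lct(\fb):=\inf_E\frac{A(\ord_E)}{\ord_E(\fb)},
\]
where $E$ runs over the prime divisors over $X$ whose center contains $x$. In particular $\lct(0)=0$ and $\lct(R)=+\infty$. For any other ideal the infimum is computed on a log resolution. It is therefore attained, positive, and unchanged by extension of $\bK$. We also have $\lct(\fb)\le A(v)/v(\fb)$ for all $v\in\Val_{x,X}$ and all $\fm$-primary $\fb$ \cite{JM12,BdFFU15}.

\subsection{Normalized volumes and graded sequences}
A \emph{graded sequence} $\fb_\bullet$ will mean a sequence $(\fb_m)_{m\ge1}$ of $\fm$-primary ideals with $\fb_i\fb_j\subset\fb_{i+j}$ for all $i,j$. We write $\ell$ for length and $\e$ for Hilbert--Samuel multiplicity.

\begin{thm}[{\cite[Theorem 3.8]{LM09}, \cite[Theorem 6.5]{Cut13}}]\label{thm:volmult}
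For every graded sequence $\fb_\bullet$, the following two limits exist and are equal:
\[
\vol(\fb_\bullet):=\lim_{m\to\infty}\frac{n!\cdot\ell(R/\fb_m)}{m^n}=\lim_{m\to\infty}\frac{\e(\fb_m)}{m^n}.
\]
\end{thm}

For $v\in\Val_{x,X}$ and real $\lambda>0$, put $\fa_\lambda(v):=\{f\in R\mid v(f)\ge\lambda\}$. The \emph{volume} of $v$ is
\[
\vol(v):=\vol(\fa_\bullet(v))=\lim_{\lambda\to\infty}\frac{n!\cdot\ell(R/\fa_\lambda(v))}{\lambda^n}.
\]
We call a graded sequence $\fb_\bullet$ \emph{normalized} if $\lct(\fb_m)\le1/m$ for all $m$. For example, $\fa_\bullet(v)$ is normalized whenever $A(v)=1$. The next lemma is a form of Liu's formula \cite[Theorem 27]{Liu18}, and the argument is his.

\begin{lem}\label{lem:liu}
We have
\begin{align*}
\hvol(x,X,D)&=\inf\{\vol(\fb_\bullet)\mid\fb_\bullet\text{ is a normalized graded sequence}\}\\
&=\inf\{\vol(v)\mid v\in\Val_{x,X}\text{ is divisorial and }A(v)=1\}.
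\end{align*}
\end{lem}

\begin{proof}
Call the two infima $I_1$ and $I_2$. Since $A(v)^n\vol(v)$ is invariant under rescaling $v$, the example above gives $I_1\le\hvol(x,X,D)\le I_2$. Now let $\fb_\bullet$ be normalized. Choose a divisorial valuation $v_m$ that computes $\lct(\fb_m)$, scaled so that $A(v_m)=1$. Then $v_m(\fb_m)\ge m$. Hence $v_m$ is centered at $x$, and $\fb_m^k\subset\fa_{km}(v_m)$ for all $k$. It follows that $I_2\le\vol(v_m)\le\e(\fb_m)/m^n$. Letting $m\to\infty$ gives $I_2\le\vol(\fb_\bullet)$ by Theorem \ref{thm:volmult}.
\end{proof}

\subsection{Families of klt singularities}
Let $\bk$ be any field of characteristic $0$. We use the same notion of family as \cite{BL21}.

\begin{defn}
A \emph{$\bQ$-Gorenstein flat family of klt singularities} over a normal $\bk$-variety $T$ is a flat morphism of varieties $\pi\colon\cX\to T$, with a section $\sigma$ and an effective $\bQ$-divisor $\cD$ on $\cX$, subject to the following conditions. The fibers of $\pi$ are connected and normal, none of them lies in $\Supp(\cD)$, the divisor $K_{\cX/T}+\cD$ is $\bQ$-Cartier, and every $(\cX_t,\cD_t)$ is klt.
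\end{defn}

Let $n\ge1$ be the relative dimension. For a scheme-theoretic point $t\in T$, put $\gt:=\Spec\overline{\kappa(t)}$. The geometric fiber $\sigma(\gt)\in(\cX_{\gt},\cD_{\gt})$ is a klt singularity, and we denote its local ring by $R_t$. We use the same notation for points of any $T$-scheme.

The variety $\cX$ is normal, since it is flat with normal fibers over a normal base. Let $\cX^\circ$ be the smooth locus of $\pi$. Its complement has codimension at least $2$ in every fiber. Fix $r>0$ such that $r\cD$ is integral and $\cL:=\cO_\cX(r(K_{\cX/T}+\cD))$ is invertible. Then
\begin{equation}\label{eq:L}
\cL|_{\cX^\circ}=(\Omega^n_{\cX^\circ/T})^{\otimes r}(r\cD),
\end{equation}
and $r\cD$ is Cartier on $\cX^\circ$. Consider a morphism $S\to T$, where $S$ is a normal variety over an extension of $\bk$, for instance a geometric point. Then $\cX_S$ is normal, and $\cD_S$ is defined by pulling back over $\cX^\circ$ and taking the closure. The sheaf $\cL$ pulls back to $\cO(r(K_{\cX_S/S}+\cD_S))$, because \eqref{eq:L} identifies the two outside a subset of codimension at least $2$.

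The semicontinuity of log canonical thresholds is well known (compare \cite{Amb16}). We derive the version we need from inversion of adjunction \cite[Theorem 5.50]{KM98}, in the following form. Let $Y$ be normal, let $\Delta\ge0$ with $K_Y+\Delta$ $\bQ$-Cartier, and let $H\not\subset\Supp(\Delta)$ be a normal prime Cartier divisor. If $(H,\Delta|_H)$ is klt, then $(Y,\Delta)$ is klt near $H$.

\begin{lem}\label{lem:lct}
Let $S$ be a $T$-scheme of finite type and $\fb$ a coherent ideal sheaf on $\cX\times_TS$. For every $c>0$, the set $Z:=\{s\in S\mid\lct(\fb R_s)\le c\}$ is closed.
\end{lem}

\begin{proof}
Suppose that $o\in\overline Z\setminus Z$. Extending the ground field induces an open map onto $S$ and preserves thresholds, so we may assume that $\bk$ is algebraically closed and $o$ is a closed point. Replace $S$ by a resolution of an irreducible component of $\overline Z$ through $o$, and $o$ by a closed point above it. Now $S$ is a smooth variety and $Z$ is dense in it.

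Choose a rational number $c'$ with $c<c'<\lct(\fb R_o)$, and an integer $k>c'$. Near $\sigma(o)$, let $h$ be a product of $k$ general linear combinations of generators of $\fb$, and put $\Delta:=\cD_S+\frac{c'}{k}\operatorname{div}(h)$. By Bertini's theorem on a log resolution, $(\cX_o,\Delta_o)$ is klt near $\sigma(o)$. Apply inversion of adjunction successively over a full flag of smooth subvarieties of a neighborhood of $o$. This shows that $(\cX_S,\Delta)$ is klt on an open neighborhood $\cU$ of $\sigma(o)$.

By generic smoothness, a log resolution of $(\cU,\Delta)$ restricts to log resolutions of the geometric fibers over a dense open set $S'\subset S$, and these fibers are klt. Since $h\in\fb^k$, we get $\lct(\fb R_s)\ge c'$ on the nonempty open set $S'\cap\sigma^{-1}(\cU)$. This contradicts the density of $Z$.
\end{proof}

\section{A uniform bound for colengths by volumes}\label{sec:colength}

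This section is devoted to the following estimate.

\begin{thm}\label{thm:colength}
For every $\bQ$-Gorenstein flat family of klt singularities $\pi\colon(\cX,\cD)\to T$ with section $\sigma$, there is a constant $C>0$ such that
\[
n!\cdot\ell\bigl(R_t/\fa_\lambda(v)\bigr)\le\vol(v)\cdot\bigl(\lambda+C\cdot A(v)\bigr)^n
\]
for all $t\in T$, all divisorial $v\in\Val_{\sigma(\gt),\cX_{\gt}}$, and all real $\lambda>0$.
\end{thm}

We first treat power series in characteristic $p$, then a single singularity, and finally the family.

\subsection{Linear independence in characteristic $p$}
For a field $\bF$, let $\ord$ denote the $y_1$-adic valuation on $\bF[[y_1,\dots,y_n]]$ and on its fraction field. We say that series $f_1,\dots,f_N$ are \emph{independent below $\lambda$} if every nontrivial $\bF$-linear combination of them has order $<\lambda$. Equivalently, the matrix of their coefficients at the monomials of order $<\lambda$ has a nonzero $N\times N$ minor.

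\begin{lem}\label{lem:frob}
Let $\bF$ be a perfect field of characteristic $p>0$. Suppose that $f_1,\dots,f_N\in\bF[[y_1,\dots,y_n]]$ are independent below $\lambda$. Let $z_1,\dots,z_n$ be power series such that $\det(\partial z_i/\partial y_j)$ has finite order $a-1$. Then the $Np^n$ series
\[
f_i^pz^\alpha,\qquad 1\le i\le N,\quad\alpha\in\{0,\dots,p-1\}^n,
\]
are independent below $p(\lambda+na)$.
\end{lem}

\begin{proof}
Inverting the Jacobian matrix gives derivations $\partial_1,\dots,\partial_n$ of the fraction field with $\partial_jz_i=\delta_{ij}$. By Cramer's rule, each $\partial_j$ is a combination of the $\partial/\partial y_l$ with coefficients of order $\ge1-a$. Each $\partial/\partial y_l$ lowers orders by at most $1$, so each $\partial_j$ lowers orders by at most $a$.

Since $\bF$ is perfect, a nontrivial linear combination $F=\sum c_{i\alpha}f_i^pz^\alpha$ can be written as
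\[
F=\sum_\alpha h_\alpha^p\,z^\alpha,\qquad h_\alpha:=\sum_ic_{i\alpha}^{1/p}f_i.
\]
Choose $\beta$ with $|\beta|=\beta_1+\dots+\beta_n$ maximal such that some $c_{i\beta}$ is nonzero. Then $\ord(h_\beta)<\lambda$. For any other $\alpha$ occurring in $F$, we have $\alpha_j<\beta_j$ for some $j$. As derivations kill $p$-th powers, it follows that
\[
\partial_1^{\beta_1}\cdots\partial_n^{\beta_n}F=\beta_1!\cdots\beta_n!\cdot h_\beta^p.
\]
The factorials are nonzero in $\bF$, because $\beta_j<p$. Therefore
\[
\ord(F)\le p\cdot\ord(h_\beta)+|\beta|\,a<p(\lambda+na).\qedhere
\]
\end{proof}

\subsection{The bound for one singularity}

\begin{prop}\label{prop:one}
Let $R$ be the local ring at a closed point $x$ of an $n$-dimensional normal variety $X$ over an algebraically closed field $\bK$ of characteristic $0$. Let $E$ be a prime divisor over $X$ with center $x$. Suppose that $z_1,\dots,z_n\in R$ and that $dz:=dz_1\wedge\dots\wedge dz_n$ is nonzero as a rational form. Put $a:=1+\ord_E(dz)$. Then
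\[
n!\cdot\ell\bigl(R/\fa_\lambda(\ord_E)\bigr)\le\vol(\ord_E)\cdot(\lambda+na)^n\qquad\text{for all }\lambda>0.
\]
\end{prop}

\begin{proof}
Realize $E$ on a smooth model $Y\to X$. At a smooth closed point $q$ of $E$, choose local coordinates $y_1,\dots,y_n$ on $Y$ with $E=(y_1=0)$. Then
\[
R\subset\cO_{q,Y}\subset\bK[[y_1,\dots,y_n]].
\]
The valuation $\ord$ restricts to $\ord_E$, and $J:=\det(\partial z_i/\partial y_j)$ has order $a-1$. Let $f_1,\dots,f_N\in R$ lift a $\bK$-basis of $R/\fa_\lambda(\ord_E)$. These series are independent below $\lambda$.

All the coefficients of the series $f_i$ and $z_j$ lie in one finitely generated subring $B\subset\bK$. To see this, note that $(y_1,\dots,y_n)$ is \'etale at $q$. Hence, near $q$, the variety $Y$ is cut out in some $\bA^{n+s}$ by $s$ polynomial equations $P(y,w)=0$, with $q$ the origin and $\det(\partial P/\partial w)(0)\ne0$. Each $f_i$ and $z_j$ is a quotient of polynomials in $(y,w)$ whose denominator is nonzero at the origin. When we solve for $w$ degree by degree and expand these quotients, we divide only by $\det(\partial P/\partial w)(0)$ and by the constant terms of the denominators. So we can generate $B$ by the inverses of these numbers and the coefficients of the polynomials involved.

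Enlarge $B$ by inverting two more elements: a nonzero minor witnessing that the $f_i$ are independent below $\lambda$, and a nonzero coefficient of $J$ at a monomial of order $a-1$. By Chevalley's theorem for $\Spec B\to\Spec\bZ$, for every large prime $p$ the ring $B$ has a finite residue field $\bF$ of characteristic $p$. The images of the $f_i$ and $z_j$ in $\bF[[y_1,\dots,y_n]]$ satisfy the hypotheses of Lemma \ref{lem:frob}.

Consider the matrix of coefficients of the $f_i^pz^\alpha$ at the monomials of order less than $p(\lambda+na)$. Its entries lie in $B$. By the lemma, some minor of size $Np^n$ is nonzero in $\bF$, and hence nonzero in $\bK$. Thus the elements $f_i^pz^\alpha\in R$ are $\bK$-linearly independent modulo $\fa_{p(\lambda+na)}(\ord_E)$, and so
\[
Np^n\le\ell\bigl(R/\fa_{p(\lambda+na)}(\ord_E)\bigr).
\]
Multiply by $n!/p^n$ and let $p\to\infty$.
\end{proof}

\subsection{The bound in families}
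It remains to compare the number $a$ with the log discrepancy.

\begin{proof}[Proof of Theorem \ref{thm:colength}]
Since $T$ is quasi-compact, it is enough to find $C$ on a neighborhood of a given point $o\in T$. Take an affine neighborhood $\cU\subset\cX$ of $\sigma(o)$ on which $\cL$ has a generator $\omega$. Choose $z_1,\dots,z_n\in\cO(\cU)$ such that the relative form $dz=dz_1\wedge\dots\wedge dz_n$ does not vanish at the generic point of $\cX_o$. This is possible because such forms generate $\Omega^n_{\cU/T}$.

As $\cD$ is effective, \eqref{eq:L} shows that $(dz)^{\otimes r}$ is a section of $\cL$ over $\cU\cap\cX^\circ$. By normality,
\[
(dz)^{\otimes r}=g\cdot\omega\qquad\text{for some }g\in\cO(\cU).
\]
Since $\cX_o\not\subset\Supp(\cD)$, we have $gR_o\ne0$. Fix $\delta$ with $0<\delta<\lct(gR_o)$. Apply Lemma \ref{lem:lct} to any coherent extension of the ideal $(g)$ to $\cX$. It gives an open neighborhood $U\subset\sigma^{-1}(\cU)$ of $o$ such that $\lct(gR_t)>\delta$ for all $t\in U$.

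Let $t\in U$. Then $gR_t\ne0$, so $dz$ restricts to a nonzero rational form on $\cX_{\gt}$. Let $E$ be a prime divisor over $\cX_{\gt}$ with center $\sigma(\gt)$. Restricting $g$, $\omega$ and $dz$ to this fiber and using \eqref{eq:A}, we find
\[
1+\ord_E(dz)=A(\ord_E)+\frac{\ord_E(g)}{r}\le\Bigl(1+\frac1{r\delta}\Bigr)A(\ord_E).
\]
Proposition \ref{prop:one} now gives the desired inequality for $v=\ord_E$, with $C=n\bigl(1+\frac1{r\delta}\bigr)$. The inequality is unchanged when $v$ and $\lambda$ are multiplied by the same positive number, so it holds for every divisorial $v$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Theorem \ref{thm:main} is obtained from the next statement by taking $\bk=\bC$ and restricting to closed points.

\begin{thm}[{\cite[Section 6.2]{BL21}}]\label{thm:general}
Let $T$ be a normal variety over a field $\bk$ of characteristic $0$, and let $\pi\colon(\cX,\cD)\to T$, with section $\sigma$, be a $\bQ$-Gorenstein flat family of klt singularities. Then
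\[
\hvol(t):=\hvol(\sigma(\gt),\cX_{\gt},\cD_{\gt})
\]
is a Zariski lower semicontinuous function on $T$.
\end{thm}

\begin{proof}
Fix $V>0$ and put $W:=\{t\in T\mid\hvol(t)<V\}$. It suffices to show that $\hvol(o)\le V$ for every $o\in\overline W$. Indeed, any point with $\hvol>V$ then has the open neighborhood $T\setminus\overline W$, on which $\hvol\ge V$.

Let $C$ be the constant of Theorem \ref{thm:colength}, and set
\[
d_m:=\bigl\lfloor V(m+C)^n/n!\bigr\rfloor\qquad(m\ge1).
\]
Let $\cI$ be the ideal sheaf of $\sigma(T)$. The subscheme of $\cX$ defined by $\cI^{d_m}$ is finite over $T$. Let $\cH_m$ be its relative Hilbert scheme of subschemes of length at most $d_m$, which is proper over $T$. An ideal of colength at most $d_m$ in a local ring contains the $d_m$-th power of the maximal ideal. Hence the $\gt$-points of $\cH_m$ are exactly the ideals of $R_t$ of colength at most $d_m$.

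For $M\ge1$, let $\cG_M\subset\cH_1\times_T\dots\times_T\cH_M$ be the locus of tuples $(\fb_1,\dots,\fb_M)$ satisfying
\[
\fb_i\fb_j\subset\fb_{i+j}\quad(i+j\le M),\qquad\lct(\fb_m)\le1/m\quad(m\le M).
\]
The first condition is closed, since it is given locally by the vanishing of sections of the universal quotient $\cO/\fb_{i+j}$, which is a vector bundle on the parameter space. The second is closed by Lemma \ref{lem:lct}. Thus $\cG_M$, with its reduced structure, is proper over $T$.

If $t\in W$, then Lemma \ref{lem:liu} provides a divisorial $v\in\Val_{\sigma(\gt),\cX_{\gt}}$ with $A(v)=1$ and $\vol(v)<V$. The sequence $\fa_\bullet(v)$ is normalized, and $\ell(R_t/\fa_m(v))\le d_m$ for all $m$ by Theorem \ref{thm:colength}. So $(\fa_1(v),\dots,\fa_M(v))$ is a $\gt$-point of $\cG_M$. The image of $\cG_M$ in $T$ therefore contains $W$, and by properness it contains $\overline W$.

Now let $o\in\overline W$. The geometric fibers $G_M:=(\cG_M)_{\overline o}$ are nonempty proper schemes over $\overline{\kappa(o)}$, and truncation of tuples makes them an inverse system. For fixed $M$, the images of $G_{M'}\to G_M$ with $M'\ge M$ form a decreasing chain of nonempty closed sets. This chain stabilizes at a nonempty closed set $G_M^\infty$, and each map $G_{M+1}^\infty\to G_M^\infty$ is surjective. We can thus choose compatible closed points of the $G_M^\infty$, one after another. Together they define a normalized graded sequence $\fb_\bullet$ in $R_o$ with $\ell(R_o/\fb_m)\le d_m$ for all $m$. By Lemma \ref{lem:liu},
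\[
\hvol(o)\le\vol(\fb_\bullet)\le\lim_{m\to\infty}\frac{n!\cdot d_m}{m^n}=V.\qedhere
\]
\end{proof}

\begin{thebibliography}{BdFFU15}

\bibitem[AA26]{AA26}
R.~Ajit and D.~Apsley, \emph{Uniform positivity of the $F$-signature and pure descent of klt singularities}, preprint (2026), arXiv:2611.26163.

\bibitem[Amb16]{Amb16}
F.~Ambro, \emph{Variation of log canonical thresholds in linear systems}, Int. Math. Res. Not. IMRN (2016), no.~14, 4418--4448.

\bibitem[Blu18]{Blu18}
H.~Blum, \emph{Existence of valuations with smallest normalized volume}, Compos. Math. \textbf{154} (2018), 820--849.

\bibitem[BL21]{BL21}
H.~Blum and Y.~Liu, \emph{The normalized volume of a singularity is lower semicontinuous}, J. Eur. Math. Soc. \textbf{23} (2021), 1225--1256; arXiv:1802.09658.

\bibitem[BdFFU15]{BdFFU15}
S.~Boucksom, T.~de Fernex, C.~Favre and S.~Urbinati, \emph{Valuation spaces and multiplier ideals on singular varieties}, Recent advances in algebraic geometry, London Math. Soc. Lecture Note Ser. 417, Cambridge Univ. Press, 2015, 29--51.

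\bibitem[Cut13]{Cut13}
S.~D. Cutkosky, \emph{Multiplicities associated to graded families of ideals}, Algebra Number Theory \textbf{7} (2013), 2059--2083.

\bibitem[ELS03]{ELS03}
L.~Ein, R.~Lazarsfeld and K.~E. Smith, \emph{Uniform approximation of Abhyankar valuation ideals in smooth function fields}, Amer. J. Math. \textbf{125} (2003), 409--440.

\bibitem[JM12]{JM12}
M.~Jonsson and M.~Musta\c{t}\u{a}, \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier \textbf{62} (2012), 2145--2209.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, Cambridge Univ. Press, 1998.

\bibitem[LM09]{LM09}
R.~Lazarsfeld and M.~Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 783--835.

\bibitem[Li18]{Li18}
C.~Li, \emph{Minimizing normalized volumes of valuations}, Math. Z. \textbf{289} (2018), 491--513.

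\bibitem[Liu17]{Liu17}
Y.~Liu, \emph{On the semi-continuity problem of normalized volumes of singularities}, preprint (2017), arXiv:1711.06962.

\bibitem[Liu18]{Liu18}
Y.~Liu, \emph{The volume of singular K\"ahler--Einstein Fano varieties}, Compos. Math. \textbf{154} (2018), 1131--1158.

\bibitem[LP26]{LP26}
H.~Luo and T.~Polstra, \emph{Uniform bounds of $F$-signature and effective ideal containments}, preprint (2026), arXiv:2611.25974.

\bibitem[PT18]{PT18}
T.~Polstra and K.~Tucker, \emph{$F$-signature and Hilbert--Kunz multiplicity: a combined approach and comparison}, Algebra Number Theory \textbf{12} (2018), 61--97.

\bibitem[TT26]{TT26}
T.~N. Trung and H.~L. Truong, \emph{Normalized volumes and reduction modulo primes}, preprint (2026), arXiv:2612.24832.

\bibitem[Tuc12]{Tuc12}
K.~Tucker, \emph{$F$-signature exists}, Invent. Math. \textbf{190} (2012), 743--765.

\bibitem[Xu20]{Xu20}
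C.~Xu, \emph{A minimizing valuation is quasi-monomial}, Ann. of Math. (2) \textbf{191} (2020), 1003--1030.

\bibitem[Zhu23]{Zhu23}
Z.~Zhuang, \emph{Stability of klt singularities}, survey (2023), arXiv:2307.10525.

\end{thebibliography}

\end{document}
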